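# Normality of simple group compactifications is decided in degree one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the normality criterion of Bravi, Gandini, Maffei and Ruzzi for simple linear compactifications of adjoint groups. We grade the root lattice by the support of the highest weight and induct on the degree, subtracting one root of degree one at a time. No tensor product is computed type by type, and neither the wonderful compactification nor its projective normality is used. The same grading gives a direct proof of their smoothness criterion.

## 1. Introduction

Let $G$ be a simply connected semisimple group over an algebraically closed field $k$ of characteristic zero. Fix a maximal torus and a Borel subgroup $T\subset B$, with simple roots $\Delta$. Write $\mu\le\lambda$ if $\lambda-\mu\in\mathbb N\Delta$.

Fix a dominant weight $\lambda$ and a set $\Sigma\ni\lambda$ of dominant weights $\mu\le\lambda$. Put $V=\bigoplus_{\mu\in\Sigma}V(\mu)$, and let
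$$X_\Sigma\subset\mathbb P\Big(\bigoplus_{\mu\in\Sigma}\operatorname{End}V(\mu)\Big)$$
be the closure of the image of $G$. Write $X_\lambda=X_{\{\lambda\}}$, and set
$$J=\{\alpha\in\Delta:\langle\lambda,\alpha^\vee\rangle\ne0\},\qquad I=\Delta\setminus J.$$

A non-simply-laced component of $\Delta$ is a path. Number its vertices $\alpha_1,\alpha_2,\dots$ from the long end, and let $\alpha_q$ be the first short root. Suppose that $\alpha_q\notin J$ and that $J$ contains a long root of this component, the last one being $\alpha_p$. Then
$$\lambda-(\alpha_p+\dots+\alpha_q)$$
is called a *little brother* of $\lambda$. Let $\mathrm{LB}(\lambda)$ be the set of little brothers. The main theorem of [BGMR] is the following.

**Theorem A** ([BGMR, Theorem 2.10]). *The variety $X_\Sigma$ is normal if and only if $\mathrm{LB}(\lambda)\subset\Sigma$. In particular, $X_\lambda$ is normal if and only if*

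$(\star)$ *in each non-simply-laced component in which $J$ contains a long root, $J$ contains $\alpha_q$.*

If $\lambda$ vanishes on a simple factor of $G$, so does every dominant $\mu\le\lambda$. Discarding that factor changes neither $X_\Sigma$ nor $\mathrm{LB}(\lambda)$. **We therefore assume that $J$ meets every component of $\Delta$.** The centre $Z$ of $G$ acts on $V$ by a single character, so the open $G\times G$-orbit of $X_\Sigma$ is then $G/Z$.

**Theorem B** ([BGMR, Theorem B and §3.3]). *The following are equivalent.*

(a) *$X_\Sigma$ is smooth.*

(b) *Condition $(\star)$ holds, together with:*

- (i) *the intersection of $J$ with each component of $\Delta$ is connected, and is an end of that component if it is a single vertex;*
- (ii) *$J$ contains every trivalent vertex and at least two of its neighbours;*
- (iii) *every component of $I$ has type $\mathsf A$.*

(c) *$X_\lambda$ is normal and $\mathbb Q$-factorial, and* (iii) *holds.*

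### Previous proofs

Timashev [Ti] gave general normality and smoothness criteria for group compactifications. His normality criterion requires knowledge of tensor product decompositions. The explicit Theorem A is proved in [BGMR] from:

- the description of sections on the wonderful compactification [DP], Kannan's projective normality theorem [Ka], and De Concini's description of the normalization [DC];
- an induction along the dominance order, using Stembridge's results [St], the table of highest short roots, and reduction to Levi subgroups;
- tensor product inclusions checked separately in types $\mathsf B$, $\mathsf C$, $\mathsf F_4$, $\mathsf G_2$, and non-inclusions in types $\mathsf B$ and $\mathsf G_2$.

Theorem B is deduced there from Theorem A, the theory of coloured cones, Brion's $\mathbb Q$-factoriality criterion and Timashev's smoothness criterion.

The later papers [Ga] and [GR] quote Theorem A. Gandini and Ruzzi [GR, §1] observe that in type $\mathsf A$ it also follows from the Knutson–Tao saturation theorem. I know of no other proof of the general case.

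### What is new

The theorems are those of [BGMR]. The contribution here is a proof that uses none of the ingredients just listed. Grade the root lattice by
$$\deg\sum_{\alpha\in\Delta}n_\alpha\alpha=\sum_{\alpha\in J}n_\alpha .$$
Normality is governed by a monoid $C\subset\mathbb N\Delta$. We show that from any nonzero element of $C$ one can subtract a root of degree one and stay in $C$. Each such step is realized in a tensor product by an $\mathfrak{sl}_2$ argument that is the same in all types. So only the degree-one elements of $C$ matter, and these are the roots in $J$ and the differences $\lambda-\mu$ with $\mu\in\mathrm{LB}(\lambda)$.

Sections 2–4 contain the entire proof of Theorem A. Section 5 proves Theorem B.

### Standard facts used

Let $e_\alpha,f_\alpha$ be Chevalley generators of $\mathfrak g$, let $\mathfrak u$ be the subalgebra generated by the $e_\alpha$, and let $v_\nu\in V(\nu)$ be a highest weight vector. Besides elementary facts on root systems and finite morphisms, the proof of Theorem A uses the following.

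- **(F1)** If $\mu\le\lambda$ is dominant, every weight of $V(\mu)$ is a weight of $V(\lambda)$ [Hu, 21.3].
- **(F2)** As a $U(\mathfrak u)$-module, $V(\nu)^*$ is generated by a lowest weight vector $v_\nu^*$, with defining relations $e_\alpha^{\langle\nu,\alpha^\vee\rangle+1}v_\nu^*=0$ for $\alpha\in\Delta$ [Hu, 21.4].
- **(F3)** (Burnside, Peter–Weyl.) The image of $G$ spans $\operatorname{End}V(\nu)$. We have $k[G]=\bigoplus_\nu E_\nu$, where $E_\nu$ is the span of the matrix coefficients of $V(\nu)$. The $E_\nu$ are pairwise non-isomorphic simple $G\times G$-modules.

## 2. Roots of degree one

Fix a Weyl-invariant inner product and define
$$C=\{\theta\in\mathbb N\Delta:(\theta,\alpha)\le0\text{ for all }\alpha\in I\}.$$
Thus $\theta\in\mathbb N\Delta$ lies in $C$ exactly when $n\lambda-\theta$ is dominant for some $n$. If $\theta\in C$ has degree zero, then $\theta\in\mathbb NI$, so $(\theta,\theta)\le0$. Hence
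$$\text{every nonzero element of } C \text{ has positive degree.}\tag{1}$$

**Lemma 1.** *For every nonzero $\theta\in C$ there is a root $\beta$ of degree one with $\theta-\beta\in C$.*

*Proof.* By (1), some root in $J$ is $\le\theta$. Choose $\beta$ maximal among the roots of degree one that are $\le\theta$. Suppose that $(\theta-\beta,\alpha)>0$ for some $\alpha\in I$. Distinct simple roots have nonpositive inner product, so $\alpha$ occurs in $\theta-\beta$. That is, $\beta+\alpha\le\theta$. Also $(\beta,\alpha)<(\theta,\alpha)\le0$, so $\beta+\alpha$ is a root. It has degree one, contradicting maximality. ∎

This argument is in the spirit of Steinberg's proof, recorded in [St], that a covering pair of dominant weights differs by a root. For the role of degree-one roots in describing sets of weights, see [Te].

**Lemma 2.** *Little brothers are dominant. The elements of $C$ of degree one are the roots in $J$ and the differences $\lambda-\mu$ with $\mu\in\mathrm{LB}(\lambda)$.*

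*Proof.* Let $\tau=\alpha_p+\dots+\alpha_q$ come from a little brother. Then $\tau=s_{\alpha_p}\cdots s_{\alpha_{q-1}}\alpha_q$ is a short root of degree one. It pairs to $1$ with $\alpha_p^\vee$ and nonpositively with all other simple coroots. So $\lambda-\tau$ is dominant and $\tau\in C$. Clearly $J\subset C$.

Conversely, let $\sigma\in C$ have degree one. It is a root, by Lemma 1 and (1). If $\sigma'<\sigma$ also has degree one, then $\delta=\sigma-\sigma'$ lies in $\mathbb NI$, so
$$|\sigma'|^2=|\sigma|^2-2(\sigma,\delta)+|\delta|^2>|\sigma|^2.\tag{2}$$
Let $\alpha$ be the unique root of $J$ occurring in $\sigma$, and suppose $\sigma\ne\alpha$. By (2), $\alpha$ is long and $\sigma$ is short. The simple roots occurring in $\sigma$ therefore form a connected diagram that contains a short root and meets $J$ only in $\alpha$. Hence $\alpha_q\notin J$, $\alpha=\alpha_p$, and $\tau=\alpha_p+\dots+\alpha_q\le\sigma$. Since $\tau$ is short, (2) forces $\sigma=\tau$. ∎

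## 3. Tensor powers

Let $L$ be the standard Levi subgroup with simple roots $I$. Its Weyl group $W_I$ fixes $\lambda$ and preserves degrees. Grade $V=\bigoplus_{j\ge0}V[j]$ by placing the weight space of $\lambda-\theta$ in degree $\deg\theta$. Then
$$V[0]=kv_\lambda.\tag{3}$$
Indeed, $f_\alpha v_\lambda=0$ for $\alpha\in I$, and $\deg(\lambda-\mu)>0$ for $\mu\in\Sigma\setminus\{\lambda\}$ by (1).

As in [Ga], up to sign, put
$$S=\{\theta: V(n\lambda-\theta)\subset V^{\otimes n}\text{ for some }n\}\subset C.$$
An inclusion $V(n\lambda-\theta)\subset V^{\otimes n}$ persists for all larger $n$: tensor a highest weight vector with $v_\lambda$.

We need one direction of a classical criterion [PRV].

**Lemma 3.** *Let $\nu$ be dominant. Let $v\in V$ be a nonzero vector of weight $\xi$ with $e_\alpha^{\langle\nu,\alpha^\vee\rangle+1}v=0$ for all $\alpha\in\Delta$. Then $V(\nu+\xi)\subset V(\nu)\otimes V$.*

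*Proof.* By (F2), $v_\nu^*\mapsto v$ extends to a $\mathfrak u$-linear map $V(\nu)^*\to V$. This map is a nonzero $\mathfrak u$-invariant element of $V(\nu)\otimes V$ of weight $\nu+\xi$. ∎

**Proposition 4.**

(a) *If $\mathrm{LB}(\lambda)\subset\Sigma$, then $S=C$.*

(b) *If $\mu\in\mathrm{LB}(\lambda)$ and $\lambda-\mu\in S$, then $\mu\in\Sigma$.*

*Proof.* (a) We induct on the degree, starting from $0\in S$. Let $0\ne\theta\in C$ and take $\beta$ from Lemma 1. By induction, for all large $n$,
$$V(\nu)\subset V^{\otimes n},\qquad\text{where }\nu=n\lambda-\theta+\beta .$$

Write $\beta=w\sigma$, with $w\in W_I$ and $(\sigma,\alpha)\le0$ for all $\alpha\in I$. The root $\sigma$ has degree one, so it is positive and lies in $C$. By Lemma 2, either $\sigma\in J$ or $\lambda-\sigma\in\mathrm{LB}(\lambda)\subset\Sigma$. Put $u=f_\sigma v_\lambda$ in the first case and $u=v_{\lambda-\sigma}$ in the second. In both cases $u\in V$ is nonzero, has weight $\lambda-\sigma$, and is killed by the positive root vectors of $L$.

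Let $v=\dot wu$, where $\dot w\in L$ represents $w$. It has weight $\lambda-\beta$. We check the hypothesis of Lemma 3.

- If $\alpha\in J$, it holds for large $n$, because $\langle\nu,\alpha^\vee\rangle\to\infty$.
- If $\alpha\in I$ and $w^{-1}\alpha>0$, then $e_\alpha v=0$.
- If $\alpha\in I$ and $w^{-1}\alpha<0$, then $f_\alpha v=0$. So $v$ is a lowest weight vector for the $\mathfrak{sl}_2$ of $\alpha$, of weight $-m$, where $m=\langle\beta,\alpha^\vee\rangle$. Hence $e_\alpha^{m+1}v=0$, while $\langle\nu,\alpha^\vee\rangle=m-\langle\theta,\alpha^\vee\rangle\ge m$.

Therefore $V((n+1)\lambda-\theta)\subset V(\nu)\otimes V\subset V^{\otimes(n+1)}$, and $\theta\in S$.

(b) Let $z\in V^{\otimes n}$ be a highest weight vector of weight $(n-1)\lambda+\mu$. Since $\deg(\lambda-\mu)=1$, equation (3) gives
$$z=\sum_{j=1}^n v_\lambda^{\otimes(j-1)}\otimes z_j\otimes v_\lambda^{\otimes(n-j)},$$
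where each $z_j\in V$ has weight $\mu$. Applying $e_\alpha$ replaces each $z_j$ by $e_\alpha z_j$, of weight $\mu+\alpha$. This weight is not $\lambda$, because $\lambda-\mu$ is not a simple root. So the $n$ terms of $e_\alpha z=0$ lie in different tensor products of weight spaces, and each vanishes. Any nonzero $z_j$ is thus a highest weight vector of $V$, and $\mu\in\Sigma$. ∎

Part (b) is a uniform version of the calculation made in [BGMR] for the vector representation in type $\mathsf B$.

## 4. Proof of Theorem A

It remains to relate $S$ to normality. Criteria of this kind are known ([Ti], [BGMR, Proposition 2.3], [Ga, §1]). We give a direct proof.

Let $Y\subset\bigoplus_{\mu\in\Sigma}\operatorname{End}V(\mu)$ be the affine cone over $X_\Sigma$, that is, the closure of $k^\times G$. The map $(g,t)\mapsto tg$ identifies its coordinate ring with
$$R=\bigoplus_{n\ge0}\ \bigoplus_{\nu\,:\,V(\nu)\subset V^{\otimes n}}E_\nu t^n\ \subset\ k[G][t].\tag{4}$$
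This holds because products of $n$ matrix coefficients of $V$ span the matrix coefficients of $V^{\otimes n}$.

Normalize $v_\nu^*(v_\nu)=1$ and define $\phi_\nu\in E_\nu$ by $\phi_\nu(g)=v_\nu^*(gv_\nu)$. Evaluation on the open Bruhat cell $B^-B$ shows that $\phi_\nu\phi_{\nu'}=\phi_{\nu+\nu'}$. Put $\phi=\phi_\lambda t\in R$, and let $X^\circ\subset X_\Sigma$ be the affine open set where $\phi\ne0$.

**Lemma 5.** *No nonzero $x\in Y$ vanishes on $V(\lambda)$. Consequently, the $G\times G$-translates of $X^\circ$ cover $X_\Sigma$.*

*Proof.* Let $\chi_x$ be the characteristic polynomial of $x$ on $V(\lambda)$. For $x\in k^\times G$, every eigenvalue on $V$ is an eigenvalue on $V(\lambda)$, by (F1). So $\chi_x(x)^{\dim V}=0$ on $V$. This polynomial identity extends to all $x\in Y$.

If $x$ vanishes on $V(\lambda)$, so does $gx$ for every $g\in G$, and the identity shows that $gx$ is nilpotent. Thus $gx$ has trace zero on each $V(\mu)$ for all $g$, and $x=0$ by (F3). The last assertion follows because the translates of $\phi$ span the coordinates on $\operatorname{End}V(\lambda)$. ∎

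**Sufficiency.** Suppose $\mathrm{LB}(\lambda)\subset\Sigma$, so that $S=C$ by Proposition 4(a). The normalization $\widetilde R$ of $R$ lies in the normal ring $k[G][t]$. It is finite over $R$, so the conductor $\{r\in R:r\widetilde R\subset R\}$ is nonzero. Both $\widetilde R$ and the conductor are stable under $G\times G\times k^\times$, so both are sums of spaces $E_\nu t^n$. Choose an element $\phi_\eta t^m$ of the conductor.

Let $E_\nu t^n\subset\widetilde R$. For every $j\ge0$ we have $\phi_{\eta+j\nu}t^{m+jn}\in R$, and so
$$(m\lambda-\eta)+j(n\lambda-\nu)\in\mathbb N\Delta .$$
It follows that $n\lambda-\nu\in\mathbb N\Delta$, hence $n\lambda-\nu\in C=S$. Thus $V(\nu+j\lambda)\subset V^{\otimes(n+j)}$ for large $j$. By (4), this says that $\phi_\nu t^n\cdot\phi^j\in R$, so $\phi_\nu t^n\in R[\phi^{-1}]$.

As in [BGMR], we now use that $R[\phi^{-1}]$ is stable under the derivations in $\mathfrak g\oplus\mathfrak g$. It therefore contains the whole simple module $E_\nu t^n$. So $R[\phi^{-1}]=\widetilde R[\phi^{-1}]$ is normal, and so is its degree-zero part $k[X^\circ]$. By Lemma 5, $X_\Sigma$ is normal.

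**Necessity.** Suppose $X_\Sigma$ is normal, and let $\mu\in\mathrm{LB}(\lambda)$. By Lemma 5 for $\Sigma\cup\{\mu\}$, the centre of the linear projection $X_{\Sigma\cup\{\mu\}}\to X_\Sigma$ misses the source. So the projection is finite. It is the identity on $G/Z$, hence birational, hence an isomorphism.

Consequently $\phi_\mu/\phi_\lambda$ is regular on $X^\circ$, which means that $\phi_{\mu+(n-1)\lambda}t^n\in R$ for some $n$. By (4), $\lambda-\mu\in S$. Proposition 4(b) gives $\mu\in\Sigma$. Theorem A is proved. ∎

## 5. Proof of Theorem B

Identify $X^\circ$ with the closed subset $Y\cap\{\phi=1\}$ of $\operatorname{End}V$. Let $N^+$ and $N^-$ be the unipotent groups whose roots are those of positive and of negative degree, with Lie algebras $\mathfrak n^\pm$. The weight $\lambda$ extends to a character of $L$. The formula
$$\rho(l)=\lambda(l)^{-1}\,l|_V$$
defines a representation of $H=L/Z$ that preserves each $V[j]$, and $\rho(H)\subset X^\circ$.

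Let $p_j$ be the projection of $V$ onto $V[j]$. Since $-\deg$ is a cocharacter of $T/Z$, the curve
$$c(s)=\sum_j s^jp_j$$
lies in $\rho(H)$ for $s\ne0$. In particular $p_0=c(0)\in X^\circ$.

For $\alpha\in J$, the vector $f_\alpha v_\lambda$ generates under $\rho$ a simple $H$-module $M_\alpha$ of highest weight $-\alpha$. Since $f_\gamma v_\lambda=0$ for $\gamma\in I$, we have $V(\lambda)\cap V[1]=\bigoplus_{\alpha\in J}M_\alpha$. For every root $\beta$ of degree one, $-\beta$ is a weight of this sum, because $\mathfrak g_{-\beta}v_\lambda\neq0$.

The roots of degree one generate $\mathbb Z\Delta$. Indeed, for $\gamma\in I$, take a shortest path from $J$ to $\gamma$. The sum of its vertices, with or without $\gamma$, is such a root. So the kernel of
$$\iota:H\longrightarrow\prod_{\alpha\in J}GL(M_\alpha)$$
meets $T/Z$ trivially. Being a normal subgroup of a connected reductive group, it is trivial.

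**Proposition 6.** *$X_\Sigma$ is smooth if and only if $\iota$ is an isomorphism.*

The chart used in the proof is an instance of the local structure of [BLV], applied to group compactifications in [Ti]. We verify it directly.

*Proof.* The tangent space to $X^\circ$ at $p_0$ contains $\mathfrak n^-p_0$ and $p_0\mathfrak n^+$, each of dimension $\dim N^+$. It also contains the tangent vectors $\rho(h)p_1$ to the curves $\rho(h)c(s)$, for $h\in H$. The span of these vectors restricts onto $\bigoplus_\alpha\operatorname{End}M_\alpha$, since the $M_\alpha$ are pairwise non-isomorphic simple modules. The three subspaces lie in different blocks of $\operatorname{End}V$. So smoothness implies
$$\sum_{\alpha\in J}(\dim M_\alpha)^2\le\dim G-2\dim N^+=\dim H ,$$
and the injection $\iota$ is an isomorphism.

Conversely, suppose $\iota$ is an isomorphism. Every weight of $\rho$ is $W_I$-conjugate to an element of $-C$. By Lemma 1 it is therefore a sum of weights of the $M_\alpha$. So $\rho$ is a polynomial representation of $\prod GL(M_\alpha)$, and it extends to a morphism from $A=\prod\operatorname{End}M_\alpha$ to $X^\circ$. The morphism
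$$\Psi:N^-\times A\times N^+\to X^\circ,\qquad(u,a,u')\mapsto u\rho(a)u'$$
is dominant, because $N^-LN^+$ is dense in $G$.

For $x=\Psi(u,a,u')$ we have
$$xv_\lambda=uv_\lambda,\qquad v_\lambda^*\circ x=v_\lambda^*\circ u',\qquad a=(u^{-1}xu'^{-1})|_{\bigoplus M_\alpha}.$$
The maps $u\mapsto uv_\lambda$ and $u'\mapsto v_\lambda^*\circ u'$ are closed embeddings, since the stabilizers are trivial and orbits of unipotent groups in affine space are closed. By density, these formulas define a morphism $X^\circ\to N^-\times A\times N^+$ inverse to $\Psi$. So $X^\circ$ is an affine space, and $X_\Sigma$ is smooth by Lemma 5. ∎

**Proof that (a) ⇔ (b).** The source and target of $\iota$ both have centres of dimension $|J|$. So $\iota$ is an isomorphism exactly when $[\mathfrak l,\mathfrak l]\to\bigoplus\mathfrak{sl}(M_\alpha)$ is one. This means that each simple factor of $\mathfrak l$ has type $\mathsf A$ and acts nontrivially on exactly one $M_\alpha$, which is its standard module or the dual, and that different factors correspond to different $\alpha$.

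The highest weight of $M_\alpha$ has labels $-\langle\alpha,\gamma^\vee\rangle$, for $\gamma\in I$. Counting a multiple edge as one edge, smoothness is therefore equivalent to (iii) together with the following two conditions.

- **(P)** Each component of $I$ is a path joined to $J$ by exactly one edge, at an end of the path, and no vertex of $J$ has two neighbours in $I$.
- **(E)** $\langle\alpha,\gamma^\vee\rangle\ge-1$ for all $\alpha\in J$ and $\gamma\in I$.

Under (iii), $\alpha_q\in I$ forces $\alpha_{q-1}\in J$. So both (E) and $(\star)$ then say that $\alpha_q\in J$ in every non-simply-laced component.

To compare (P) with (i) and (ii), we may assume that $\Delta$ is connected, hence a tree with valencies at most three. Then $J$ is connected exactly when each component of $I$ is joined to it by a single edge. Assume this. The components of $I$ are paths attached at an end exactly when $I$ contains no trivalent vertex of $\Delta$. A vertex $\alpha\in J$ has two neighbours in $I$ exactly when either $J=\{\alpha\}$ and $\alpha$ is not an end, or $\alpha$ is trivalent with at most one neighbour in $J$. So (P) is equivalent to (i) and (ii) together. ∎

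**Proof that (b) ⇔ (c).** If (b) holds, then $X_\lambda$ is smooth, so (c) holds. Assume (c), and take $\Sigma=\{\lambda\}$. Theorem A gives $(\star)$, and hence $S=C$. It remains to prove (P).

First we show that the cone $\mathbb Q_{\ge0}C$ is simplicial. The action $x\mapsto c(s)xc(s)$ contracts $X^\circ$ to $p_0$. So $k[X^\circ]$ is $\mathbb N$-graded with degree-zero part $k$, and its units are constants. By (4), its $B^-\times B$-eigenfunctions are the multiples of
$$\psi_\theta=\phi_{n\lambda-\theta}/\phi_\lambda^n\qquad(\theta\in C,\ n\gg0).$$
Every $B^-\times B$-stable prime divisor of $X^\circ$ has a Cartier multiple. The ideal of that multiple is principal, by the graded Nakayama lemma, and its generator is an eigenfunction. Hence $\theta\mapsto\operatorname{div}\psi_\theta$ embeds $C$ in the free commutative monoid on these divisors, and the image contains a positive multiple of each generator. So the cone is simplicial and has at most $|\Delta|$ extremal rays.

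Let $\mathcal K$ be the set of connected subdiagrams that meet $J$ in exactly one vertex. Take $K\in\mathcal K$, with $K\cap J=\{\alpha\}$. The fundamental weight of $\alpha$ in the root subsystem with basis $K$ has positive coefficients on all of $K$. It spans the face of $\mathbb Q_{\ge0}C$ defined by $\theta\in\mathbb QK$ and $\theta\perp K\setminus\{\alpha\}$. Different $K$ thus give different extremal rays, so $|\mathcal K|\le|\Delta|$.

Choosing a shortest path from $J$ to each vertex already gives $|\Delta|$ members of $\mathcal K$. So every member of $\mathcal K$ is a path starting in $J$ and is determined by its last vertex. The first property shows that the components of $I$ are paths attached at an end, and that no vertex of $J$ has two neighbours in $I$. The second shows that each component of $I$ is attached only once. This is (P). ∎
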